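# Optimal Acceleration of Metastable Diffusions with Gibbs Invariant Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-reversible drift that preserves the Gibbs measure speeds up the metastable transitions of the overdamped Langevin dynamics. We determine the largest possible speed-up of the spectral gap and of the mean transition time, with sharp constants, in every dimension $d\ge2$. For incompressible drifts orthogonal to the gradient of the potential, the optimum grows linearly with the amplitude and then saturates at an explicit multiple of $\epsilon^{-d/2}$. For general Gibbs-preserving drifts with an $L^p$ budget, we obtain a sharp formula that extends to exponentially large speed-ups. In particular, in a symmetric double well the optimal gap is asymptotically the geometric mean of the reversible gap and the entropy production. Finally, for an arbitrary Morse potential with largest barrier $H_1$, the best relaxation time among drifts bounded by $e^{\alpha/\epsilon}$ is $e^{(H_1-\alpha+o(1))/\epsilon}$ for $0\le\alpha<H_1$.

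## 1. Introduction

The overdamped Langevin dynamics in a potential $U:\mathbb R^d\to\mathbb R$ samples the Gibbs measure $\mu\propto e^{-U/\epsilon}$. It does so slowly when $U$ has several wells and $\epsilon$ is small. A standard remedy is to add a drift $\ell$ that leaves $\mu$ invariant:
$$dx(t)=(-\nabla U+\ell)(x(t))\,dt+\sqrt{2\epsilon}\,dw_t. \tag{1.1}$$
This article determines how much can be gained in this way.

#### Eyring–Kramers formula

For $\ell=0$, the sharp asymptotics of transition times and small eigenvalues are given by the Eyring–Kramers formula [2, 3, 13, 21]. Lee and Seo [18] extended the formula for transition times to fields satisfying
$$\ell\cdot\nabla U=0,\qquad \nabla\cdot\ell=0, \tag{1.2}$$
which are exactly the fields that preserve the Gibbs measure at all temperatures. The spectral counterpart is due to Le Peutrec and Michel [20]; see also [16], and [17] for the underdamped dynamics.

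These results concern a fixed drift. Under (1.2), the drift multiplies the transition rate by a constant that is at least one. It is observed in [18] that this constant can be made arbitrarily large. That observation lets $\epsilon\to0$ first, so it does not tell us how fast the best drift of a given size is at a given small temperature.

#### Main contribution of this article

We optimize over all drifts of a given size, and allow both the drift and the size to depend on $\epsilon$.

1. Under (1.2) and $|\ell|\le A|\nabla U|$, the optimal speed-up is of order $\min\{1+A,\epsilon^{-d/2}\}$. We find the sharp constant for $1\ll A\ll\epsilon^{-d/2}$ and for $A\gg\epsilon^{-d/2}$ (Theorem 3.2). No field satisfying (1.2), however large, changes the Arrhenius exponent.
2. If $\ell$ only has to preserve $\mu$ at the given temperature, this saturation disappears. We find the sharp optimum under the constraint $\|\ell\|_{L^p(\mu)}\le A$, for every $p\in(1,\infty]$ (Theorem 3.3).
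3. For every Morse potential, a drift of size $e^{\alpha/\epsilon}$ can lower the largest barrier by $\alpha$, and by no more (Theorem 3.4).

#### Earlier work

Hwang, Hwang-Ma and Sheu [14] showed that a Gibbs-preserving drift cannot decrease the spectral gap. The optimal linear drift for a Gaussian target was found by Lelièvre, Nier and Pavliotis [19]; see also [12]. To our knowledge, no sharp optimum was known for a potential with several wells.

For a given field and fixed noise, the limit of infinite amplitude is described in [6, 9]. Under (1.2) it leads to a diffusion on the Reeb graph of $U$ [10, 22]. For $d\ge3$, that description assumes unique ergodicity on the level sets, or an additional noise. The constants $S_i$ in our saturation value are, up to normalization, the gluing coefficients of this graph diffusion.

Time-dependent mixing flows are used to accelerate Langevin dynamics in [5]. Limits on acceleration are known in terms of conductance for lifted Markov chains [4], in terms of the reversible gap for lifted diffusions [8], and in terms of entropy production [7].

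#### Method

We first show that the spectral gap and the transition time are governed by a capacity, with errors that do not depend on $\ell$. We use the resolvent for this, in the spirit of [1, 15].

Upper bounds on the capacity come from a flux identity with a single test function. It is the resolvent version of [18, Proposition 6.2]. First integrals of $\ell$ serve as test functions, as in [6, 9]; compare also the Dirichlet principle of [11].

The matching drifts consist of two opposite streams through the saddle. A local energy inequality shows that each stream delivers its load to the well it points to. To reach the saturation value, we add thin energy layers that stir the critical level set in all tangent directions.

#### Related question: the crossover

We do not identify the sharp constant in Theorem 3.2 when $A\asymp1$ or $A\asymp\epsilon^{-d/2}$. There we obtain only the order of magnitude. The drifts we construct use knowledge of the landscape, so the results are limits for non-reversible samplers and do not constitute an algorithm.

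## 2. Model

#### Potential function $U$

Let $d\ge2$. Let $U$ be a smooth Morse function with $n\ge2$ local minima and $\min U=0$. We assume that, as $|x|\to\infty$,
$$U(x)/|x|\to\infty,\qquad|\nabla U|\to\infty,\qquad|\nabla^2U|/|\nabla U|^2\to0. \tag{2.1}$$
Write $\mu=Z^{-1}e^{-U/\epsilon}dx$. Then $Z\asymp\epsilon^{d/2}$ and $\mu(U\ge a)\le e^{-(a-o(1))/\epsilon}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$, and
$$D(f,g)=\epsilon\int\nabla f\cdot\nabla g\,d\mu,\qquad D(f)=D(f,f).$$

Let $\Psi$ be Lipschitz with $\frac12\le\Psi'\le1$, and let $f\in H^1$ have compact support. Integrating the divergence of $f^2e^{-\Psi(U)/\epsilon}\nabla U$ and using Young's inequality gives
$$\int\Big(\frac{|\nabla U|^2}{4\epsilon}-\Delta U\Big)f^2e^{-\Psi(U)/\epsilon}dx\le4\epsilon\int|\nabla f|^2e^{-\Psi(U)/\epsilon}dx. \tag{2.2}$$
In particular, multiplication by $|\nabla U|$ maps $H^1(\mu)$ boundedly into $L^2(\mu)$, and $H^1(\mu)$ embeds compactly in $L^2(\mu)$.

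#### Barriers

Order the local minima by increasing value of $U$, breaking ties arbitrarily. For each minimum $m$ other than the first, its *barrier* is the least value of $\max U-U(m)$ along a path from $m$ to an earlier minimum. Let $H_1\ge\dots\ge H_{n-1}$ be the barriers, and set $H_n=0$.

Let $0=\lambda^0_0<\lambda^0_1\le\cdots$ be the eigenvalues of $-\epsilon\Delta+\nabla U\cdot\nabla$ in $L^2(\mu)$. We use the following known result [13, 21]:
$$\lambda_k^0=e^{-(H_k+o(1))/\epsilon}\quad(1\le k<n),\qquad\lambda^0_n\ge c>0. \tag{2.3}$$

#### Admissible drifts

A smooth field $\ell$ is *admissible* if $\nabla\cdot(e^{-U/\epsilon}\ell)=0$ and $|\ell|/(1+|\nabla U|)$ is bounded. The bound may depend on $\ell$ and $\epsilon$ in any way. The generator $L$ of (1.1) is then given by the continuous form
$$\langle\varphi,-Lf\rangle=D(\varphi,f)-\langle\varphi,\ell\cdot\nabla f\rangle=D(\varphi,f)+\langle f,\ell\cdot\nabla\varphi\rangle \tag{2.4}$$
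on $H^1(\mu)$. It has compact resolvent and generates a Markov semigroup preserving $\mu$. Its adjoint corresponds to $-\ell$.

The *spectral gap* $\lambda(\ell)$ is the least real part of a nonzero eigenvalue of $-L$. The *relaxation time* $t_{\rm rel}(\ell)$ is the first time at which $e^{tL}$ has norm at most $1/e$ on mean-zero functions. We consider the classes
$$\mathcal O(A)=\{\ell\text{ admissible}:\ (1.2)\text{ holds and }|\ell|\le A|\nabla U|\},$$
$$\mathcal G_p(A)=\{\ell\text{ admissible}:\ \|\ell\|_{L^p(\mu)}\le A\}.$$
The class $\mathcal O(\infty)$ consists of all admissible fields satisfying (1.2).

The constants $c,C>0$ do not depend on $\epsilon$ or $\ell$. They may depend on auxiliary functions that are fixed before $\epsilon\to0$.

## 3. Main Result

### 3.1 Structure of metastable valleys

Theorems 3.2 and 3.3 use the following generic assumption. It holds for every potential whose critical points are two minima and one saddle, including those with wells of equal depth.

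**Assumption 3.1.** We have $H_1>H_2$. If $m_1$ is the minimum with barrier $H_1$, then the level $H=U(m_1)+H_1$ contains exactly one critical point $\sigma$.

The point $\sigma$ is then a saddle of index one. It joins two components $W_1\ni m_1$ and $W_2$ of $\{U<H\}$. The set $W_2$ contains a global minimum $m_2$, and $U\ge H-H_2>U(m_1)$ on every other component.

Put $\mu_1=\mu(W_1)$ and $\mu_2=1-\mu_1\ge c$. Let $-\kappa_1<0<\kappa_2,\dots,\kappa_d$ be the eigenvalues of $\nabla^2U(\sigma)$, and let $\Lambda={\rm diag}(\kappa_2,\dots,\kappa_d)$. Let $\eta_*$ be the distance from $H$ to the next lower critical value, and put
$$\alpha_*=\min\{\eta_*,H_1-H_2\}.$$
For a double well, $\alpha_*=H_1$.

Let $\mathcal C_i$ be the component of $W_i\cap\{U>H-\eta_*\}$ whose closure contains $\sigma$. Define
$$\Gamma_i=\big(\overline{\mathcal C_i}\cap\{U=H\}\big)\setminus\{\sigma\},\qquad S_i=\int_{\Gamma_i}|\nabla U|\,dS.$$
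The gradient flow identifies $\Gamma_i$ with a level set of $U$ in $\mathcal C_i$ minus one point, so $\Gamma_i$ is connected. For a double well, $S_i=\int_{W_i}\Delta U\,dx$.

Fix $\alpha\in(0,\alpha_*)$. Let $\tau$ be the hitting time of
$$B=\{x\in W_2:U(x)\le U(m_1)+\eta_0\},$$
where $\eta_0>0$ is any sufficiently small constant, depending on $U$ and $\alpha$. The process starts from $\nu=\mu(\,\cdot\mid W_1)$.

### 3.2 Optimal Eyring–Kramers formula

Set
$$\mathfrak z=\frac{e^{-H/\epsilon}}Z,\qquad M_\epsilon=\mathfrak z\,\frac{(2\pi\epsilon)^{(d-1)/2}}{\sqrt{\det\Lambda}},\qquad c_\epsilon=M_\epsilon\sqrt{\frac{\epsilon\kappa_1}{2\pi}}.$$
The classical Eyring–Kramers formula reads $\lambda(0)=[1+o(1)]\,c_\epsilon/(\mu_1\mu_2)$. We say that a family of classes $\mathcal K=\mathcal K_\epsilon$ has *optimal speed-up* $\Theta=\Theta_\epsilon$ if
$$\sup_{\ell\in\mathcal K}\lambda(\ell)=[1+o(1)]\,\frac{\Theta c_\epsilon}{\mu_1\mu_2}\qquad\text{and}\qquad\inf_{\ell\in\mathcal K}\mathbb E^\ell_\nu[\tau]=[1+o(1)]\,\frac{\mu_1}{\Theta c_\epsilon}.$$
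Below, $A=A_\epsilon$, and $\xi$ is a standard Gaussian vector in $\mathbb R^{d-1}$.

**Theorem 3.2.** *Under Assumption 3.1, the following hold.*

1. *If $A\to\infty$ and $A\epsilon^{d/2}\to0$, then $\mathcal O(A)$ has optimal speed-up*
$$\Theta=A\sqrt{\frac{\pi}{2\kappa_1}}\;\mathbb E|\Lambda^{1/2}\xi|.$$
2. *If $A\epsilon^{d/2}\to\infty$, and in particular if $A=\infty$, then $\mathcal O(A)$ has optimal speed-up*
$$\Theta=\frac{\mathfrak z}{c_\epsilon}\,\frac{S_1S_2}{S_1+S_2}=(2\pi\epsilon)^{-d/2}\,\frac{2\pi\sqrt{|\det\nabla^2U(\sigma)|}}{\kappa_1}\,\frac{S_1S_2}{S_1+S_2}.$$
3. *Uniformly in $A\in[0,\infty]$, we have $\sup_{\mathcal O(A)}\lambda(\ell)\asymp\min\{1+A,\epsilon^{-d/2}\}\,\lambda(0)$.*

For $1<p<\infty$, put
$$M_{\epsilon,p}=M_\epsilon^{1-1/p}\Big(\frac{(p-1)\kappa_1}{2\pi\epsilon}\Big)^{1/(2p)},\qquad M_{\epsilon,\infty}=M_\epsilon.$$

**Theorem 3.3.** *Under Assumption 3.1, let $p\in(1,\infty]$ and*
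$$\Theta=\frac{A\,M_{\epsilon,p}}{2c_\epsilon}.$$
*If $\Theta\to\infty$ and $\Theta\le e^{\alpha/\epsilon}$, then $\mathcal G_p(A)$ has optimal speed-up $\Theta$.*

The last result does not use Assumption 3.1.

**Theorem 3.4.** *For every $U$ as in Section 2,*
$$\lim_{\epsilon\to0}\epsilon\log\inf_{\mathcal O(\infty)}t_{\rm rel}=H_1,\qquad\lim_{\epsilon\to0}\epsilon\log\inf_{\mathcal G_\infty(e^{\alpha/\epsilon})}t_{\rm rel}=H_1-\alpha\quad(0\le\alpha<H_1).$$
*For $\alpha\ge H_1$, the second infimum is at most $e^{o(1/\epsilon)}$.*

**Remark 3.5.**

1. For a double well, part (2) of Theorem 3.2 reads
$$\inf_{\mathcal O(\infty)}\mathbb E_\nu^\ell[\tau]=[1+o(1)]\,\frac{(2\pi\epsilon)^{d/2}}{\sqrt{\det\nabla^2U(m_1)}}\Big(\frac1{S_1}+\frac1{S_2}\Big)e^{H_1/\epsilon}.$$
The Hessian at the saddle does not appear.
2. For $p=\infty$, Theorem 3.3 gives $\Theta=A\sqrt{\pi/(2\epsilon\kappa_1)}$.
3. For $p=2$, the budget is the entropy production rate $\mathcal E=A^2/\epsilon$, and $\Theta=\frac12\sqrt{\mathcal E/c_\epsilon}$. In a symmetric double well, the optimal gap is therefore $[1+o(1)]\sqrt{\mathcal E\lambda(0)}$. An entropy production of order one halves the Arrhenius exponent.
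4. The proofs show that the same drifts are optimal for the gap and for the transition time. They also show that $\tau/\mathbb E_\nu^\ell[\tau]$ is asymptotically exponential, uniformly over each class in Theorems 3.2 and 3.3.

Theorems 3.2 and 3.3 are proved in Sections 4–7, and Theorem 3.4 in Section 8.

## 4. Potential Theory

Fix $\alpha<\eta_1<\eta_2<\eta_3<\eta_*$ with $\eta_3-\eta_1<2(\eta_2-\eta_1)$. Take $\eta_0$ so small that $U(m_1)+\eta_0$ is a regular value below $\min\{H-\eta_1,H-H_2\}$. Then
$$\mu(W_1^c\setminus B)\le e^{-c/\epsilon}\mu_1,\qquad\mu(B)\ge c. \tag{4.1}$$
Let $\Theta\in[1,e^{\alpha/\epsilon}]$ be given, and write $\mathfrak c=\Theta c_\epsilon$ for the capacity we aim at. Note that $c_\epsilon/\mu_1=e^{-(H_1+o(1))/\epsilon}$.

### 4.1 Capacity

We treat two settings simultaneously.

* **(I)** $\mathcal H$ is the space of mean-zero functions, $v=\mu_1\mu_2$, and $e=(\mathbf 1_{W_1}-\mu_1)/\sqrt v$.
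* **(II)** $\mathcal H$ is the space of functions vanishing on $B$, the process is killed on $B$, $v=\mu_1$, and $e=\mathbf 1_{W_1}/\sqrt v$.

In each setting, let $G=(-L)^{-1}$ on $\mathcal H$, let $P$ be the orthogonal projection onto the unit vector $e$, and define
$$T=\langle e,Ge\rangle,\qquad{\rm cap}=v/T.$$
Put $C_P=1/\lambda_2^0$, so that $C_P\le e^{(H_2+o(1))/\epsilon}$.

**Lemma 4.1.** *For $f\in\mathcal H\cap H^1(\mu)$, we have $\|f-Pf\|\le C\sqrt{C_PD(f)}+e^{-c/\epsilon}\|f\|$.*

*Proof.* Let $\Pi_0$ project onto the first two reversible eigenfunctions, so that $\|f-\Pi_0f\|^2\le C_PD(f)$. Let $\Pi$ project onto the span of $\mathbf 1_{W_1}$ and $\mathbf 1_{W_1^c}$.

Take $g_0=\mathbf 1_{W_1}\vartheta_0(U)$, where $\vartheta_0$ falls from $1$ to $0$ in $[H-\eta,H-\eta/2]$ and $\eta<(H_1-H_2)/2$. Both $\|g_0-\mathbf 1_{W_1}\|^2$ and $C_PD(g_0)$ are at most $e^{-c/\epsilon}\mu_1$. The constants lie in the range of both projections, so $\|\Pi-\Pi_0\|\le e^{-c/\epsilon}$. This proves the estimate with $\Pi$ in place of $P$.

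In (I), $\Pi f=Pf$. In (II), $\Pi f=Pf+k\mathbf 1_{W_1^c}$ for a constant $k$, and $|k|\sqrt{\mu(B)}\le\|f-\Pi f\|$ because $f=0$ on $B$. We conclude by (4.1). ∎

### 4.2 Spectral gap and transition time

Call a bounded Lipschitz function $g$ *separating* if $\nabla g$ has compact support, $g=0$ on $B$, and $\|g-\mathbf 1_{W_1}\|^2\le e^{-c/\epsilon}\mu_1$. Define its flux by
$$\Phi(g)=\frac12\int|\ell\cdot\nabla g|\,d\mu.$$
We consider drifts that satisfy the following condition.

**(S)** There is a separating function $g$ with $D(g)+\Phi(g)\le C\mathfrak c$.

**Proposition 4.2.** *The following hold uniformly over admissible drifts satisfying* (S). *In* (I), *$\lambda(\ell)=[1+o(1)]/T$. In* (II), *$\mathbb E_\nu[\tau]=[1+o(1)]T$, and $\tau/T$ converges in law to a standard exponential variable.*

*In both settings, there is $h\in H^1(\mu)$ with $0\le h\le1$ such that:*

* (a) *$D(h)=[1+o(1)]\,{\rm cap}$;*
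* (b) *$\|h-\mathbf 1_{W_1}\|^2=o(\mu_1)$;*
* (c) *$D(g,h)+\int(h-\frac12)\,\ell\cdot\nabla g\,d\mu=[1+o(1)]\,{\rm cap}$ for every separating $g$;*
* (d) *$|D(\varphi,h)+\langle h,\ell\cdot\nabla\varphi\rangle|\le e^{-c/\epsilon}\,{\rm cap}\,\|\varphi\|_\infty$ for every bounded $\varphi\in H^1$ with compact support in $\{U\ge H-\eta_1\}$.*

*Proof.* For $s>0$, let $h_s=s(s-L)^{-1}\mathbf 1_{W_1}$, which takes values in $[0,1]$. Then $\mathbf 1_{W_1}-h_s=\sqrt v\,y_s$, where $y_s=(1+sG)^{-1}e$. Since $\int\ell\cdot\nabla\varphi\,d\mu=0$, formula (2.4) gives
$$D(\varphi,h_s)+\int(h_s-\tfrac12)\,\ell\cdot\nabla\varphi\,d\mu=s\sqrt v\,\langle\varphi,y_s\rangle \tag{4.2}$$
for all $\varphi\in H^1(\mu)$, required to vanish on $B$ in (II).

Let $N=\|G\|$. Since $\langle f,Gf\rangle=D(Gf)\ge0$, we have $\|y_s\|\le1$ and $\langle e,y_s\rangle\ge\|y_s\|^2\ge(1+sN)^{-2}$. Taking $\varphi=h_s$ in (4.2) gives
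$$D(h_s)=sv\,\langle e-y_s,y_s\rangle\le sv. \tag{4.3}$$

*Step 1: $N$ is large.* Let $c_0=(H_1-H_2-\alpha)/2$ and $s=e^{-c_0/\epsilon}/C_P$, so that $\mathfrak c=o(sv)$. Take for $\varphi$ the function $g$ in (S). Then
$$sv\big(\langle e,y_s\rangle-o(1)\big)\le\sqrt{D(g)\,sv}+\Phi(g)=o(sv).$$
Hence $sN\to\infty$, and $N\ge e^{c_0/\epsilon}C_P$ for small $\epsilon$.

*Step 2: $G$ is nearly of rank one.* If $\|f\|=1$, then $D(Gf)=\langle f,Gf\rangle\le N$. Lemma 4.1 and Step 1 give $\|(1-P)G\|\le e^{-c/\epsilon}N$. The same bound holds for $G^*$. Since $PGP=TP$, we obtain
$$\|G-TP\|\le e^{-c/\epsilon}T. \tag{4.4}$$
By the resolvent identity, $y_s=e/(1+K)+O(e^{-c/\epsilon})$ in norm whenever $s=K/T$ with $K\le1/\epsilon$.

Take $h=h_s$ with $K=1/\epsilon$. Then (b) is immediate, (a) follows from (4.3), and (c) follows from (4.2). For (d), the right side of (4.2) is at most $s\,\mu(U\ge H-\eta_1)\|\varphi\|_\infty$ in absolute value, and $\eta_1<H_1$.

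*Step 3: the transition time.* In (II), by (4.1) and (4.4),
$$\mathbb E_\nu[\tau]=\mu_1^{-1}\langle\mathbf 1_{W_1},G\mathbf 1_{B^c}\rangle=[1+o(1)]T.$$
Similarly, for fixed $K$ and $s=K/T$,
$$\mathbb E_\nu[1-e^{-s\tau}]=\mu_1^{-1}\langle\mathbf 1_{W_1},s(s-L)^{-1}\mathbf 1_{B^c}\rangle\to\frac K{1+K}.$$

*Step 4: the gap.* In (I), estimate (4.4) and the Riesz projection show that $G$ has exactly one eigenvalue in the disc of radius $T/2$ about $T$. It is simple, hence real, and equals $[1+o(1)]T$. Let $z_1$ be its reciprocal, and let $z$ be any other eigenvalue of $-L$ on $\mathcal H$.

The two eigenvectors span an invariant complex plane. Choose an orthonormal basis $f_1,f_2$ of this plane with $f_2$ orthogonal to the first nonconstant reversible eigenfunction. The real part of the trace of $-L$ on the plane is
$$z_1+{\rm Re}\,z=D(f_1)+D(f_2)\ge1/C_P.$$
Since $z_1C_P\to0$, it follows that ${\rm Re}\,z>z_1$. ∎

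By (a) and (c), every separating $g$ satisfies
$$[1-o(1)]\,{\rm cap}\le\sqrt{D(g)\,{\rm cap}}+\Phi(g). \tag{4.5}$$
In particular, (S) implies ${\rm cap}\le C\mathfrak c$. To prove that a class has optimal speed-up $\Theta$, it now suffices to verify (S) and to show that $\sup_\ell{\rm cap}=[1+o(1)]\,\mathfrak c$ in both settings.

## 5. Upper Bounds on the Capacity

### 5.1 Neighborhood of the saddle point

By the Morse lemma, there are coordinates $x=(x_1,x')$ near $\sigma$ in which
$$U=H+Q(x),\qquad Q(x)=\tfrac12(-\kappa_1x_1^2+x'\cdot\Lambda x').$$
We choose them so that the metric and the volume are Euclidean up to factors $1+O(|x|)$, and so that $W_2$ lies on the side $x_1>0$.

There is no critical value in $(H-\eta_*,H)$. Transport along a gradient-like vector field therefore extends the coordinates, keeping the identity $U=H+Q$, to a box
$$\mathcal B=\{|x_1|<t_*,\ |x'|<r_*\},\qquad\kappa_1t_*^2/2=\eta_1,$$
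with $r_*$ small.

For small $\eta_4>0$, the disc $\{x_1=0,\ Q<\eta_4\}$ lies in $\mathcal B$. It cuts the component of $\{U<H+\eta_4\}$ containing $\sigma$ into two parts $D_1\supset W_1$ and $D_2\supset W_2$.

Let $\vartheta$ be a cut-off equal to $1$ below $H+\eta_4/2$ and to $0$ above $H+\eta_4$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,-R]$ and $\zeta=0$ on $[R,\infty)$ for some $R$. Define the strip $\mathcal S=\{x\in\mathcal B:|x_1|\le R\sqrt\epsilon,\ Q<\eta_4\}$, and put
$$g_\zeta=\vartheta(U)\,\zeta(x_1/\sqrt\epsilon)\ \text{ on }\mathcal S,\qquad g_\zeta=\vartheta(U)\mathbf 1_{D_1}\ \text{ elsewhere}.$$
This function is separating. Gaussian integration in $x'$ gives, for $1\le q<\infty$,
$$\int|\nabla g_\zeta|^qd\mu=[1+o(1)]\,M_\epsilon\,\epsilon^{(1-q)/2}\int|\zeta'(t)|^qe^{\kappa_1t^2/2}dt. \tag{5.1}$$
The contribution of $\vartheta'$ is exponentially smaller. In particular $D(g_\zeta)\le Cc_\epsilon$. We also have
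$$\int_{\mathcal S}\big(1+|\nabla U|^2/\epsilon\big)\,d\mu\le Cc_\epsilon. \tag{5.2}$$

### 5.2 The three bounds

**Proposition 5.1.** *In each of Theorem 3.2(1), Theorem 3.2(2) and Theorem 3.3, every drift in the class satisfies* (S), *and ${\rm cap}\le[1+o(1)]\,\mathfrak c$ uniformly.*

*Proof.* *The class $\mathcal G_p(A)$.* Let $q$ be conjugate to $p$. By Hölder's inequality, $\Phi(g_\zeta)\le\frac A2\|\nabla g_\zeta\|_{L^q(\mu)}$.

For $p<\infty$, the infimum over $\zeta$ of the last integral in (5.1) is $\big(\int e^{-(p-1)\kappa_1t^2/2}dt\big)^{1-q}$. For $p=\infty$ it is $1$. Hence, for each $\delta>0$, a suitable $\zeta$ gives
$$\Phi(g_\zeta)\le(1+\delta)\,AM_{\epsilon,p}/2=(1+\delta)\,\mathfrak c.$$
Since $\Theta\to\infty$, we have $D(g_\zeta)=o(\mathfrak c)$, and (4.5) applies.

*The class $\mathcal O(A)$ in part (1).* Now $\Phi(g_\zeta)\le\frac A2\int|\nabla U||\nabla g_\zeta|\,d\mu$. The right side equals
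$$[1+o(1)]\,\frac A2M_\epsilon\sqrt\epsilon\int|\zeta'(t)|e^{\kappa_1t^2/2}\,\mathbb E\sqrt{\kappa_1^2t^2+|\Lambda^{1/2}\xi|^2}\,dt.$$
If $\zeta'$ is concentrated near $0$, this is at most $(1+\delta)\mathfrak c$. We conclude as before.

*The class $\mathcal O(\infty)$.* Let $\psi$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $+\infty$. The differential of $\psi((H-U)/\epsilon)$, restricted to $\mathcal C_i$ and extended by zero, is a closed form with compact support. It therefore equals $dg_i$ for a function $g_i$ with $g_i(\sigma)=0$.

The function $g_i$ is bounded by $\|\psi\|_\infty$. It equals $1$ on the connected set $W_i\cap\{U<H-\eta_1\}$, and it vanishes on $W_{3-i}$. Hence $g=k+(1-k)g_1-kg_2$ is separating for every $k\in[0,1]$.

Since $\nabla g$ is parallel to $\nabla U$, we have $\Phi(g)=0$. By the coarea formula,
$$D(g)=[1+o(1)]\,\mathfrak z\,\big[(1-k)^2S_1+k^2S_2\big]\int_0^\infty\psi'(t)^2e^t\,dt.$$
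The infimum of the integral is $1$, and the minimum of the bracket is $S_1S_2/(S_1+S_2)$. Now apply (4.5). ∎

## 6. Analysis of the Potential $h$

In this section we assume (S) and $\Theta\to\infty$. Thus $D(h)\le C\mathfrak c$ and $c_\epsilon=o(\mathfrak c)$.

Let $\bar h_i$ be the Lebesgue mean of $h$ over the smooth connected domain $\Omega_i=W_i\cap\{U<H-\eta_2\}$. Put
$$\mathcal N_i=(D_i\cup\mathcal S)\cap\{H-\eta_1<U<H+\eta_4/2\}.$$

**Lemma 6.1.** *We have $\bar h_1\to1$ and $\bar h_2\to0$. Moreover,*
$$\int_{\mathcal N_i}\frac{|\nabla U|^2}\epsilon(h-\bar h_i)^2d\mu\le C\mathfrak c,\qquad\int_{\mathcal N_i}(h-\bar h_i)^2d\mu=o(\mathfrak c).$$

*Proof.* The Poincaré inequality for Lebesgue measure gives
$$\int_{\Omega_i}(h-\bar h_i)^2dx\le C\epsilon^{-1}Ze^{(H-\eta_2)/\epsilon}D(h). \tag{6.1}$$
The right side is exponentially small because $\alpha<\eta_2$. The ball of radius $\sqrt\epsilon$ about $m_i$ has $\mu$-measure at least $c\mu_1$, and the density of $\mu$ varies on it by a bounded factor. Comparing (6.1) with Proposition 4.2(b) on this ball gives the limits of $\bar h_i$.

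Let $\tilde g_1=g_\zeta$, and let $\tilde g_2$ be its analogue for $D_2$. Let $\vartheta_-$ be a cut-off equal to $0$ below $H-\eta_3$ and to $1$ above $H-\eta_2$. Apply (2.2) to
$$f=\tilde g_i\,\vartheta_-(U)\,(h-\bar h_i),$$
with $\Psi(u)=u$ for $u\ge H-\eta_1$ and $\Psi'=\frac12$ below that level. Since $\Psi(u)\ge u$, the right side of (2.2), divided by $Z$, is at most
$$CD(h)+CD(\tilde g_i)+CZ^{-1}e^{-\Psi(H-\eta_3)/\epsilon}\int_{\Omega_i}(h-\bar h_i)^2dx.$$
Our choice of $\eta_1,\eta_2,\eta_3$ gives $\Psi(H-\eta_3)>H-\eta_2$. By (6.1), the whole expression is at most $C\mathfrak c$.

On the support of $f$, we have $\Delta U\le|\nabla U|^2/(8\epsilon)$ outside a ball of radius $C\sqrt\epsilon$ about $\sigma$. This ball has measure $O(c_\epsilon)$, and $|f|\le1$. Together with (5.2), this proves the first estimate.

For the second, remove the ball of radius $K\sqrt\epsilon$ about $\sigma$. The integral outside is at most $C\mathfrak c/K^2$, and the integral inside is at most $C_Kc_\epsilon=o(\mathfrak c)$. Let $K\to\infty$. ∎

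The next lemma says when the flux bound is attained. Fix $\zeta$ such that $\sqrt\zeta$ and $\sqrt{1-\zeta}$ are smooth. Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[c_1,\infty)$ for some $c_1>0$. Let $\varpi$ be a fixed cut-off, equal to $1$ near $\sigma$, with compact support in $\mathcal B\cap\{H-\eta_1<U<H+\eta_4/2\}$. Put
$$p_\pm=\beta(\pm x_2/\sqrt\epsilon)\,\varpi.$$

**Lemma 6.2.** *Suppose that $\Phi(g_\zeta)\le C\mathfrak c$ and that:*

* (i) *$(p_+,p_-)=(1,0)$ where $\ell\cdot\nabla g_\zeta<0$, and $(p_+,p_-)=(0,1)$ where $\ell\cdot\nabla g_\zeta>0$;*
* (ii) *$|\ell\cdot\nabla p_\pm|\le o(1)\,|\nabla U|^2/\epsilon$.*

*Then ${\rm cap}\ge\Phi(g_\zeta)-o(\mathfrak c)$.*

*Proof.* Write $g=g_\zeta$, $q_1=\sqrt g\,p_-$ and $q_2=\sqrt{1-g}\,p_+$. The function $q_i$ is supported in $\mathcal N_i$, and $\epsilon|\nabla q_i|^2\le C$. By (i) and (ii),
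$$\ell\cdot\nabla q_1^2\ge(\ell\cdot\nabla g)^+-o(1)\frac{|\nabla U|^2}\epsilon,\qquad\ell\cdot\nabla q_2^2\ge(\ell\cdot\nabla g)^--o(1)\frac{|\nabla U|^2}\epsilon. \tag{6.2}$$
Let $f=h-\bar h_i$. Proposition 4.2(d) with $\varphi=q_i^2f$ reads
$$D(q_if)-\epsilon\int f^2|\nabla q_i|^2d\mu+\frac12\int f^2\,\ell\cdot\nabla q_i^2\,d\mu=o(\mathfrak c).$$
The first term is nonnegative, and the second is $o(\mathfrak c)$ by Lemma 6.1. Using (6.2) and Lemma 6.1 again, we get
$$\int(h-\bar h_1)^2(\ell\cdot\nabla g)^+d\mu+\int(h-\bar h_2)^2(\ell\cdot\nabla g)^-d\mu=o(\mathfrak c).$$
The Cauchy–Schwarz inequality and the limits of $\bar h_i$ now give
$$\int(h-\tfrac12)\,\ell\cdot\nabla g\,d\mu=\Phi(g)+o(\mathfrak c).$$
Finally $|D(g,h)|\le C\sqrt{c_\epsilon\mathfrak c}=o(\mathfrak c)$, and Proposition 4.2(c) completes the proof. ∎

## 7. Construction of Optimal Drifts

### 7.1 Proof of Theorem 3.3

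Let $n_\epsilon(x')$ be the Gaussian probability density proportional to $e^{-x'\cdot\Lambda x'/2\epsilon}$. In the coordinates of $\mathcal B$, the density of $\mu$ is
$$\rho_\mu(x)=[1+O(|x|)]\,M_\epsilon\,e^{\kappa_1x_1^2/2\epsilon}\,n_\epsilon(x'),$$
where the first factor is bounded above and below.

Let $b\in C_c^\infty(\mathbb R^{d-1})$ be odd in $x_2$, vanish near $\{x_2=0\}$, and satisfy $0\le b\le1$ for $x_2>0$. Let $F(x')$ be the primitive in $x_2$ of $b(x'/\sqrt\epsilon)\,n_\epsilon(x')$ that vanishes at $-\infty$. By oddness, $F$ is supported in $\{|x'|\le C\sqrt\epsilon\}$, and $|F|\le C\sqrt\epsilon\,n_\epsilon$.

Choose $t_1<t_*$ with $\kappa_1t_1^2/2>\alpha$, and a cut-off $\chi\in C_c^\infty((-t_*,t_*))$ equal to $1$ on $[-t_1,t_1]$. For $\delta\in(0,1)$, put $V=2(1-\delta)\mathfrak c/M_\epsilon$ and define
$$\ell=\frac{VM_\epsilon}{\rho_\mu}\Big(\chi(x_1)\,\partial_2F\;\frac\partial{\partial x_1}-\chi'(x_1)\,F\;\frac\partial{\partial x_2}\Big).$$
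The field $\rho_\mu\ell$ is divergence-free in these coordinates and has compact support. Hence $\ell$ is admissible. Moreover,
$$|\ell|\le V(1+C|x|)\,e^{-\kappa_1x_1^2/2\epsilon}.$$
A Gaussian integral in $x_1$ gives
$$\|\ell\|_{L^p(\mu)}\le[1+o(1)]\,VM_\epsilon/M_{\epsilon,p}=[1+o(1)](1-\delta)A.$$
Thus $\ell\in\mathcal G_p(A)$ for small $\epsilon$.

Take $\varpi=1$ near the segment $\{|x_1|\le t_1,\ x'=0\}$, and take $c_1$ small. For $|x_1|\le t_1$, the field $\ell$ points along $\partial/\partial x_1$ with the sign of $x_2$, and it vanishes for $|x_2|\le c_1\sqrt\epsilon$. This gives (i) of Lemma 6.2, and $\ell\cdot\nabla p_\pm=0$ in that region. For $|x_1|>t_1$, the field is exponentially small because $V\le Ce^{\alpha/\epsilon}$. This gives (ii).

Finally,
$$\Phi(g_\zeta)=\tfrac12VM_\epsilon\int|b(x'/\sqrt\epsilon)|\,n_\epsilon\,dx'=(1-\delta)\,\mathfrak c\;\mathbb E|b(\Lambda^{-1/2}\xi)|.$$
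The last expectation can be made arbitrarily close to $1$. Lemma 6.2 and Propositions 4.2 and 5.1 prove the theorem. ∎

### 7.2 An orthogonal field through the saddle

Let $\mathfrak E=\{\omega\in\mathbb R^{d-1}:\omega\cdot\Lambda\omega=1\}$, with outer unit normal $\mathbf n(\omega)$ and area element $dS$. We index the coordinates of $\omega$ like those of $x'$.

For $x\in\mathcal B$ with $Q>0$, put $\rho=\sqrt{2Q}$. The point $x'$ lies on or outside the ellipsoid $\rho\mathfrak E$, so it can be written uniquely as
$$x'=\rho\,\omega+r\,\mathbf n(\omega),\qquad\omega\in\mathfrak E,\quad r\ge0. \tag{7.1}$$
The triple $(Q,\omega,x_1)$ is a smooth coordinate system on $\{Q>0\}$. Indeed, $r$ is recovered from the equation $x'\cdot\Lambda x'=\rho^2+\kappa_1x_1^2$, whose left side has positive derivative in $r$.

Let $b$ be a smooth function on $\mathfrak E$ that is odd in $\omega_2$, vanishes near $\{\omega_2=0\}$, and satisfies $0\le b\le1$ for $\omega_2>0$. For $d=2$, the set $\mathfrak E$ consists of two points, $dS$ is counting measure, and we take $b={\rm sign}\,\omega_2$. Let $a\in C_c^\infty((0,\infty))$ with $0\le a\le1$, and fix a small $r_0>0$.

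**Lemma 7.1.** *There is a smooth field $w$ satisfying (1.2), supported where $(U-H)/\epsilon\in{\rm supp}\,a$, with the following properties.*

1. *$|w|\le[1+o(1)]|\nabla U|$ everywhere, and $|w|\le C\epsilon^{(d-2)/2}$ outside any fixed neighborhood of $\sigma$.*
2. *On $\mathcal B\cap\{|x_1|<2r_0\}$,*
$$(w\cdot\nabla x_1)\,d{\rm vol}=a(Q/\epsilon)\,\rho^{d-2}\,b(\omega)\,dQ\,dS(\omega)\,dx_1. \tag{7.2}$$
*On the support of $w$ in this region, $|x_2|\ge c\sqrt\epsilon$, and $x_2$ has the sign of $\omega_2$.*

*Proof.* For $d=2$, take $w=\pm a((U-H)/\epsilon)\nabla^\perp U$ with the appropriate sign.

Let $d\ge3$. The form $b\,dS$ has integral zero on $\mathfrak E$, so $b\,dS=d\gamma$ for a $(d-3)$-form $\gamma$. Let $\chi(x_1)$ be a cut-off equal to $1$ on $[-2r_0,2r_0]$ and supported in $(-3r_0,3r_0)$. Define $w$ by
$$\iota_w{\rm vol}=\pm\,a(Q/\epsilon)\,\rho^{d-2}\;dU\wedge d(\chi\,\omega^*\gamma),$$
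with the sign that gives (7.2). This form has compact support in $\mathcal B$. It is closed, and its product with $dU$ vanishes. Hence (1.2) holds.

The ratio $|w|/|\nabla U|$ is the norm of $a\rho^{d-2}d(\chi\,\omega^*\gamma)$ restricted to the level set. On a level set, $x\mapsto\rho\omega$ is the projection $x\mapsto x'$ followed by the nearest-point projection onto a convex body. The principal curvatures of that body are at least $c/\rho$. The differential of the map therefore has Euclidean norm at most
$$(1+cr/\rho)^{-1}\le\min\{1,C\rho/|x|\},$$
where we used $|x|\le C(\rho+r)$.

Consequently, the term containing $d\gamma$ has norm at most $(1+C|x|)\min\{1,C\rho/|x|\}^{d-2}$. The term containing $d\chi$ has norm at most $C\rho^{d-2}$. Since $\rho\asymp\sqrt\epsilon$ on the support, (1) follows.

The last assertion follows from (7.1), because the $x_2$-components of $\omega$ and $\mathbf n(\omega)$ have the same sign. ∎

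*Proof of Theorem 3.2(1).* Take $\ell=(1-\delta)Aw$, which belongs to $\mathcal O(A)$ for small $\epsilon$. Choose $\varpi$ supported in $\{|x_1|<2r_0\}$, and take $c_1$ small.

Condition (i) of Lemma 6.2 follows from Lemma 7.1(2). The factors $\beta(\pm x_2/\sqrt\epsilon)$ are locally constant on the support of $\ell$ in this region. Hence $\ell\cdot\nabla p_\pm$ vanishes near $\sigma$, and elsewhere it is $O(A\epsilon^{(d-2)/2})=o(1/\epsilon)$. This is (ii).

By (7.2),
$$\Phi(g_\zeta)=\frac{(1-\delta)A}2\,\mathfrak z\iint a(Q/\epsilon)\,\rho^{d-2}\,|b(\omega)|\,e^{-Q/\epsilon}\,dS\,dQ.$$
The double integral is $\epsilon^{d/2}$ times a constant depending on $a$ and $b$. If $a$ and $|b|$ are replaced by $1$, the coarea formula gives
$$\mathfrak z\iint\rho^{d-2}e^{-Q/\epsilon}dS\,dQ=\mathfrak z\int_{\mathbb R^{d-1}}|\Lambda x'|\,e^{-x'\cdot\Lambda x'/2\epsilon}dx'=M_\epsilon\sqrt\epsilon\;\mathbb E|\Lambda^{1/2}\xi|.$$
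So we can choose $a$ and $b$ such that $\Phi(g_\zeta)\ge(1-2\delta)\mathfrak c$. Lemma 6.2 and Propositions 4.2 and 5.1 finish the proof. ∎

### 7.3 Proof of Theorem 3.2(2)

Here $\mathfrak c=\mathfrak zS_1S_2/(S_1+S_2)$. Decreasing $A$ if necessary, we may assume that $A<\infty$. Write $E=(U-H)/\epsilon$.

For $1\le j<k\le d$, define in the standard coordinates of $\mathbb R^d$
$$w_{jk}=\partial_jU\,\mathbf e_k-\partial_kU\,\mathbf e_j.$$
These fields satisfy (1.2) and $|w_{jk}|\le|\nabla U|$. They span the tangent spaces of the regular level sets.

Fix $\theta\in(0,1)$. Choose nonzero functions $a_0,a_{jk}\in C_c^\infty((0,\theta))$ with values in $[0,1]$ and disjoint supports. Let $w$ be the field of Lemma 7.1 with $a=a_0$ and some $b\not\equiv0$. Put
$$\ell=A\Big(\tfrac12w+\sum_{j<k}a_{jk}(E)\,w_{jk}\Big)\in\mathcal O(A).$$
By Propositions 4.2 and 5.1, it suffices to prove that
$$\liminf_{\theta\to0}\,\liminf_{\epsilon\to0}\frac{\rm cap}{\mathfrak z}\ge\frac{S_1S_2}{S_1+S_2}. \tag{7.3}$$

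*Step 1: the limit $\epsilon\to0$.* Let $\Gamma=\Gamma_1\cup\Gamma_2$. Parametrize points by $(y,E)\in\Gamma\times\mathbb R$, flowing from $y$ along $\nabla U/|\nabla U|^2$ for time $\epsilon E$. On compact sets of parameters,
$$d\mu=[1+o(1)]\,\mathfrak z\,\epsilon\,e^{-E}\,\frac{dS(y)\,dE}{|\nabla U(y)|},\qquad\epsilon|\nabla h|^2\ge\frac{|\nabla U|^2}\epsilon(\partial_Eh)^2.$$
Pass to a subsequence that realizes the inner limit in (7.3) and along which $h$ converges weak-$*$ to a function $h^\theta(y,E)\in[0,1]$. Proposition 4.2(a) and lower semicontinuity give
$$\int_\Gamma\int_{\mathbb R}|\nabla U|\,(\partial_Eh^\theta)^2e^{-E}\,dE\,dS\le\liminf_{\epsilon\to0}\frac{\rm cap}{\mathfrak z}\le\frac{S_1S_2}{S_1+S_2}. \tag{7.4}$$
By Lemma 6.1, $(h^\theta-\mathbf 1_{\Gamma_1})^2e^{-E}$ is integrable in $E$ for almost every $y$. Any such function $f$ satisfies $f(0)^2\le\int_{-\infty}^0(f')^2e^{-E}dE$. Hence the trace $u^\theta=h^\theta(\cdot,0)$ satisfies
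$$I(u^\theta):=\int_\Gamma|\nabla U|\,(u^\theta-\mathbf 1_{\Gamma_1})^2\,dS\le\liminf_{\epsilon\to0}\frac{\rm cap}{\mathfrak z}. \tag{7.5}$$
It also follows from (7.4), with $C$ independent of $\theta$, that
$$\int_\Gamma|\nabla U|\,|h^\theta(\cdot,E)-u^\theta|^2dS\le C\theta\qquad(0<E<\theta). \tag{7.6}$$
Let $u$ be a weak-$*$ limit of $u^\theta$ along a sequence $\theta\to0$ realizing the outer limit in (7.3).

*Step 2: $u$ is constant on each $\Gamma_i$.* Let $\varphi=a_{jk}(E)\varphi_0$, where $\varphi_0$ is smooth and supported near a point of $\Gamma$. For fixed $\theta$ we have $D(\varphi)\le C\mathfrak z$. Proposition 4.2(d) therefore gives $|\langle h,\ell\cdot\nabla\varphi\rangle|\le C\mathfrak z$. On the other hand,
$$\langle h,\ell\cdot\nabla\varphi\rangle=A\epsilon\,\mathfrak z\Big[\iint h^\theta\,a_{jk}^2\,e^{-E}\,\frac{w_{jk}\cdot\nabla\varphi_0}{|\nabla U|}\,dS\,dE+o(1)\Big].$$
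Since $A\epsilon\ge A\epsilon^{d/2}\to\infty$, the double integral vanishes. Divide it by $\int a_{jk}^2e^{-E}dE$, use (7.6), and let $\theta\to0$. This gives
$$\int_\Gamma u\,(w_{jk}\cdot\nabla\varphi_0)\,\frac{dS}{|\nabla U|}=0.$$
The field $w_{jk}$ preserves the measure $dS/|\nabla U|$, so $w_{jk}\cdot\nabla u=0$ in the sense of distributions. These fields span the tangent spaces and $\Gamma_i$ is connected. Thus $u$ equals a constant $u_i$ on $\Gamma_i$.

*Step 3: $u_1=u_2$.* In $\mathcal B$, let
$$\varphi=a_0(E)\,\beta(x_2/\sqrt\epsilon)\,\varphi_1(x_1),$$
where $\varphi_1\in C_c^\infty((-r_0,r_0))$ equals $1$ near $0$, and $c_1$ is small. Again $D(\varphi)\le C\mathfrak z$, so $|\langle h,\ell\cdot\nabla\varphi\rangle|\le C\mathfrak z$. By (7.2),
$$\langle h,\ell\cdot\nabla\varphi\rangle=\tfrac12A\epsilon^{d/2}\,\mathfrak z\iiint h\,a_0^2\,(2E)^{(d-2)/2}e^{-E}\,b^+(\omega)\,\varphi_1'(x_1)\,dS(\omega)\,dx_1\,dE.$$
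Since $A\epsilon^{d/2}\to\infty$, the triple integral tends to zero.

Its integrand is supported at a fixed distance from $\sigma$. There, equation (7.1) remains nondegenerate at $\rho=0$, because the Gauss map of $\mathfrak E$ is a diffeomorphism. Hence, as functions of $y$, the coordinates $(\omega,x_1)$ converge in $C^1$ to coordinates on $\Gamma$. We may therefore pass to the weak limit $h^\theta$ in the triple integral.

Normalize the integral in $E$ and let $\theta\to0$ as in Step 2. We obtain
$$0=\iint u\,b^+(\omega)\,\varphi_1'(x_1)\,dS(\omega)\,dx_1=(u_1-u_2)\int_{\mathfrak E}b^+dS.$$

*Step 4: conclusion.* The functional $I$ is weakly lower semicontinuous. By (7.5), the left side of (7.3) is at least
$$I(u)=S_1(1-u_1)^2+S_2u_1^2\ge\frac{S_1S_2}{S_1+S_2}.\qquad∎$$

### 7.4 Proof of Theorem 3.2(3)

Let $\Theta_A=\min\{1+A,\epsilon^{-d/2}\}$. The upper bound follows from (4.5) and the two test functions used for orthogonal fields in Proposition 5.1.

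Suppose that the lower bound fails. Then, along a sequence $(\epsilon,A)$ with $\epsilon\to0$,
$$\delta_\epsilon:=\frac{\sup_{\mathcal O(A)}\lambda(\ell)}{\Theta_A\,\lambda(0)}\to0.$$
Since $0\in\mathcal O(A)$, we have $\delta_\epsilon\Theta_A\ge1$. Put $A'=\sqrt{\delta_\epsilon}\,\Theta_A$. Then $A'\to\infty$, $A'\epsilon^{d/2}\to0$, and eventually $A'\le A$. Part (1) gives $\delta_\epsilon\ge c\sqrt{\delta_\epsilon}$, a contradiction. ∎

## 8. Arbitrary Landscapes

In this section we prove Theorem 3.4. Fix a small $\eta>0$. We write $X\lesssim Y$ if $X\le e^{C\eta/\epsilon}Y$ for all small $\epsilon$, with $C$ independent of $\eta$.

### 8.1 Lower bound on the relaxation time

Let $m$ be a minimum with barrier $H_1$, put $H=U(m)+H_1$, and let $W$ be the component of $\{U<H\}$ containing $m$. The first minimum does not belong to $W$.

Let $g=\mathbf 1_W\vartheta_0(U)$, where $\vartheta_0$ falls from $1$ to $0$ in $[H-\eta,H-\eta/2]$. Then
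$${\rm Var}_\mu\,g\gtrsim e^{-U(m)/\epsilon},\qquad D(g)\lesssim e^{-H/\epsilon}.$$
The flux $\Phi(g)$ vanishes on $\mathcal O(\infty)$, and $\Phi(g)\lesssim e^{(\alpha-H)/\epsilon}$ on $\mathcal G_\infty(e^{\alpha/\epsilon})$.

The function $g_t=e^{tL}g$ takes values in $[0,1]$, and $\int_0^\infty D(g_t)\,dt\le\frac12{\rm Var}_\mu\,g$. By (2.4),
$$\langle g,g-g_t\rangle\le\sqrt{t\,D(g)\,{\rm Var}_\mu\,g}+t\,\Phi(g).$$
At $t=t_{\rm rel}$, the left side is at least $(1-1/e){\rm Var}_\mu\,g$. Hence
$$t_{\rm rel}\ge\frac{c\,{\rm Var}_\mu\,g}{D(g)+\Phi(g)}.$$
Letting $\eta\to0$ gives both lower bounds. For $\mathcal O(\infty)$, the matching upper bound is provided by $\ell=0$ and (2.3).

### 8.2 Construction of the drift

Let $z_0,\dots,z_{n-1}$ be the ordered minima, and put $\pi_j=e^{-U(z_j)/\epsilon}$. Choose disjoint balls $O_j$ about $z_j$ on which $U(z_j)\le U<U(z_j)+\eta$.

For $j\ge1$, let $L_j$ be the sum of $U(z_j)$ and the barrier of $z_j$. Choose $j'<j$ such that $z_j$ and $z_{j'}$ lie in one component of $\{U<L_j+\eta\}$.

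There are disjoint embedded compact arcs, the $j$-th of which joins $O_{j'}$ to $O_j$ inside $\{U<L_j+\eta\}$. To see this, construct them in order of increasing $L_j$. Removing finitely many disjoint compact smooth arcs from a connected open subset of $\mathbb R^d$, $d\ge2$, leaves it connected.

Thicken the arcs to disjoint tubes with coordinates $(t,y)\in[-2,2]\times\{|y|\le1\}$. We arrange that the $j$-th tube lies in $\{U<L_j+\eta\}$, that its two ends $\{1\le|t|\le2\}$ lie in $O_{j'}$ and $O_j$, and that the tubes do not cover any $O_j$.

Fix $F\in C_c^\infty(\{|y|<1\})$ such that $b=\partial_{y_1}F$ satisfies $\int b^2dy=1$. Fix $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-\frac32,\frac32]$. In the $j$-th tube, let $\rho_\mu$ be the density of $\mu$ in the coordinates $(t,y)$, and set
$$\ell=\frac{J_j}{\rho_\mu}\Big(\chi(t)\,b(y)\frac\partial{\partial t}-\chi'(t)F(y)\frac\partial{\partial y_1}\Big),\qquad J_j=e^{(\alpha-L_j-2\eta)/\epsilon}.$$
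Put $\ell=0$ outside the tubes. Then $\ell\in\mathcal G_\infty(e^{\alpha/\epsilon})$ for small $\epsilon$.

### 8.3 Upper bound on the relaxation time

We use the following theorem of Wei [23]. If $-L$ is $m$-accretive on a Hilbert space, and $\|(-L-i\omega)u\|\ge\varrho_0\|u\|$ for all real $\omega$ and all $u$ in its domain, then $\|e^{tL}\|\le e^{\pi/2-\varrho_0t}$.

Let $u$ have mean zero and $\|u\|=1$, and write $(-L-i\omega)u=r$ and $\varrho=\|r\|$. With $\mathcal R=e^{(H_1-\alpha)^+/\epsilon}$, it suffices to prove that $\varrho\gtrsim1/\mathcal R$. We may assume that $\varrho\le1$. Taking real parts gives $D(u)\le\varrho$.

Fix smooth probability densities $\phi_j$, supported in $O_j$ away from the tubes, and write $\bar f_j=\int\phi_jf\,dx$. We first claim that every $f\in H^1(\mu)$ satisfies
$$\|f\|^2\lesssim D(f)+\sum_j\pi_j|\bar f_j|^2. \tag{8.1}$$
Indeed, normalized cut-offs of the balls $O_j$ are orthonormal and have exponentially small Dirichlet form. By (2.3), the projection onto their span is within $o(1)$ of the projection onto the first $n$ reversible eigenfunctions. Therefore
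$$\|f\|^2\le CD(f)+C\sum_j\int_{O_j}|f|^2d\mu.$$
The Poincaré inequality for Lebesgue measure on $O_j$ now gives (8.1).

*Step 1: $\omega$ is small.* Test the equation with $\varphi_j=Ze^{U/\epsilon}\phi_j$. The drift vanishes on its support, and $\|\varphi_j\|^2+D(\varphi_j)\lesssim1/\pi_j$. Hence $\omega^2\pi_j|\bar u_j|^2\lesssim\varrho$.

By (8.1), either $\varrho\gtrsim1$, in which case we are done, or $\sum_j\pi_j|\bar u_j|^2\gtrsim1$. We may therefore assume that $\omega^2\lesssim\varrho$.

*Step 2: one tube.* In the $j$-th tube, let $k$ be the product of two cut-offs. The first, in $t$, equals $1$ for $|t|\le1$ and $0$ for $|t|\ge\frac32$. The second, in $U$, equals $1$ where $e^{-U/\epsilon}\le J_j$ and $0$ where $e^{-U/\epsilon}\ge J_je^{\eta/\epsilon}$. The gradient of $k$ is bounded uniformly in $\epsilon$.

The function $\psi=k\,b(y)$ satisfies $\|\psi\|^2+D(\psi)\lesssim J_j$, and
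$$\iint_{|t|\le3/2}b^2\,\partial_tu\,dt\,dy=\iint_{|t|\le3/2}b^2(1-k)\,\partial_tu\,dt\,dy+J_j^{-1}\int\psi\,\ell\cdot\nabla u\,d\mu. \tag{8.2}$$
We estimate the three terms.

* By the trace inequality in $O_j$ and $O_{j'}$, the left side differs from $\pm(\bar u_j-\bar u_{j'})$ by $\lesssim\sqrt{\varrho/\pi_j}$.
* Where $k\ne1$, we have $\rho_\mu\gtrsim\min\{J_j,\pi_j\}$. The first term on the right is therefore $\lesssim\sqrt{\varrho/\min\{J_j,\pi_j\}}$.
* The equation gives $\int\psi\,\ell\cdot\nabla u\,d\mu=D(\psi,u)-\int\psi\,(i\omega u+r)\,d\mu$. By Step 1, the last term of (8.2) is $\lesssim\sqrt{\varrho/J_j}$.

Since $L_j-U(z_j)\le H_1$, we have $\pi_j/\min\{J_j,\pi_j\}\lesssim\mathcal R$. Consequently
$$\pi_j\,|\bar u_j-\bar u_{j'}|^2\lesssim\mathcal R\varrho.$$

*Step 3: conclusion.* The chain $j,j',j'',\dots$ ends at $0$, and the weights $\pi$ do not decrease along it. Hence $\pi_j|\bar u_j-\bar u_0|^2\lesssim\mathcal R\varrho$ for every $j$. Since $u$ has mean zero, (8.1) gives
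$$1\le\|u-\bar u_0\|^2\lesssim\mathcal R\varrho.$$
Wei's theorem yields $t_{\rm rel}\lesssim\mathcal R$. Letting $\eta\to0$ completes the proof of Theorem 3.4. ∎
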